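\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DIW}[1]{\Z_\ge^{#1}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hi}{\overline{\gamma}}
\newcommand{\lo}{\underline{\gamma}}

\begin{document}
\title{Dominant products of Hall-Littlewood vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\section{Introduction}

Generalized Kostka polynomials are the graded multiplicities in the Euler
characteristics of certain vector bundles on the cotangent bundle of a
partial flag variety \cite{SW}. The flag variety is given by a composition
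$\eta=(\eta_1,\dots,\eta_t)$ of $n$, and the bundle by a weight
$\gamma\in\Z^n$. For fixed $\eta$ these Euler characteristics generate the
Grothendieck group of graded equivariant modules on a nilpotent orbit closure
\cite{KKSW}.

Shimozono and Zabrocki \cite{SZ}, building on the operators of Jing \cite{J}
and Garsia \cite{Ga}, represented each Euler characteristic by a product of
$t$ vertex operators. They proved that for $t=2$ the products with $\gamma$
dominant span all the products over $\Z[q]$. They recorded the same statement
for arbitrary $\eta$ as a conjecture, which they attribute to Klimek,
Kra\'skiewicz, Shimozono and Weyman \cite{KKSW}. We take the conjecture in
the form given in \cite[\S7]{SZ}.

For dominant $\gamma$, positivity of the generalized Kostka polynomials has
since been proved by Blasiak, Morse and Pun \cite{BMP}, and the vanishing of
higher cohomology by Kato \cite{K}. Other bases of the Grothendieck group of
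the nullcone, adapted to the orbit closures, were studied in \cite{O,Be,A}.
We know of no work that decides the spanning conjecture.

We show that the conjecture is false. It fails, even over $\Q(q)$, whenever
some part of $\eta$ is smaller by at least two than both an earlier part and
a later part. The first such composition is $(3,1,3)$. For three factors we
prove that this is the only obstruction, which settles that case completely.
We also prove the conjecture for any number of factors when
$\eta=(m,\dots,m,l)$ with $l\le m$. We do not obtain a complete classification
for $t\ge4$; in particular the question remains open for general weakly
decreasing $\eta$.

The counterexamples are detected at $q=1$, where products of operators become
products of Toeplitz minors, and the dominant products turn out to have a
common zero. (A different, standard monomial basis for products of such
minors is due to Conca \cite{C}.) The positive results use commutation
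relations that involve several adjacent factors at once. These extend the
two-factor relation of \cite{SZ}, and are similar in spirit to the mirror
lemmas of Blasiak, Morse, Pun and Summers \cite{BMPS}.

\section{Vertex operators and generalized Kostka polynomials}

We recall what is needed from \cite{SZ}, using the plethystic notation of
that paper. For $\nu\in\Z^r$, the operator $H_\nu$ sends a symmetric function
$P$ over $\Q(q)$ to the coefficient of $z^\nu$ in
\[
 P\bigl[X-(1-q)(z_1^{-1}+\dots+z_r^{-1})\bigr]\,
 \Omega\bigl[(z_1+\dots+z_r)X\bigr]\prod_{i<j}(1-z_j/z_i).
\]
A weight is \emph{dominant} if it is weakly decreasing, and $\DIW{r}$ is the
set of dominant weights in $\Z^r$.

Fix a sequence $\eta=(\eta_1,\dots,\eta_t)$ of positive integers with sum $n$.
It divides the positions $1,\dots,n$, and the variables $z_1,\dots,z_n$, into
consecutive \emph{blocks} of lengths $\eta_1,\dots,\eta_t$. For
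$\gamma\in\Z^n$ let $\gamma^{(j)}$ be its part in block $j$, and put
\[
 H_{\eta,\gamma}=H_{\gamma^{(1)}}H_{\gamma^{(2)}}\dotsm H_{\gamma^{(t)}}.
\]
Let $\rho=(n-1,\dots,1,0)$, let $J=\sum_{\sigma\in S_n}\sign(\sigma)\sigma$,
and let $\Delta$ be the product of $1-qz_i/z_j$ over all $i<j$ lying in
different blocks. We expand $1/\Delta$ in powers of $q$. For
$\la\in\DIW{n}$, the generalized Kostka polynomial
$K_{\la\gamma\eta}(q)\in\Z[q]$ is the coefficient of $z^{\la+\rho}$ in
$J(z^{\gamma+\rho}/\Delta)$.

\begin{prop}[{\cite[\S\S3, 5, 6]{SZ}}]\label{pp:SZ}\
\begin{enumerate}
\item $H_\nu$ is an alternating function of $\nu+(r-1,\dots,1,0)$.
\item A possibly infinite linear combination of the $H_\la$, with
$\la\in\DIW{n}$ of fixed sum, is a well-defined operator. It vanishes only if
all of its coefficients vanish.
\item $H_{\eta,\gamma}=\sum_{\la\in\DIW{n}}K_{\la\gamma\eta}(q)H_\la$.
\end{enumerate}
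\end{prop}

In \cite{SZ} part (3) is stated with each $\gamma^{(j)}$ dominant. The general
case follows from (1), since $\Delta$ is symmetric in each block.

Define a $\Z[q]$-linear map $f\mapsto\br{f}$ on
$\Z[q][z_1^{\pm1},\dots,z_n^{\pm1}]$ by
$\br{z^{\gamma+\rho}}=H_{\eta,\gamma}$. Applying Proposition \ref{pp:SZ} in
each degree gives
\begin{equation}\label{eq:kernel}
 \br{f}=0\quad\Longleftrightarrow\quad J(f/\Delta)=0,
\end{equation}
and also $\br{z^\rho\Delta}=H_{(0^n)}$.

Call an exponent vector $\alpha\in\Z^n$ \emph{reduced} if it is strictly
decreasing in each block. If $\alpha$ has a repeated entry in some block then
$\br{z^\alpha}=0$. Otherwise $\br{z^\alpha}=\pm\br{z^{\alpha'}}$, where the
reduced vector $\alpha'$ is obtained by sorting each block. To \emph{reduce}
a relation is to apply this rule to all of its monomials.

\section{Spaces of vertex operators}

Let $\G(\eta)$ be the $\Z[q]$-span of the $H_{\eta,\gamma}$ with
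$\gamma\in\Z^n$. Let $\G_\ge(\eta)$ be the $\Z[q]$-span of the
\emph{dominant products}, those with $\gamma\in\DIW{n}$. The conjecture
asserts that $\G(\eta)=\G_\ge(\eta)$ for all $\eta$. Our results are as
follows.

\begin{thm}\label{th:false}
Suppose that $\min(\eta_i,\eta_k)\ge\eta_j+2$ for some $i<j<k$. Then
$H_{(0^n)}$ lies in $\G(\eta)$ but not in the $\Q(q)$-span of the dominant
products. In particular $\G(\eta)\ne\G_\ge(\eta)$.
\end{thm}

\begin{thm}\label{th:three}
$\G(k,m,l)=\G_\ge(k,m,l)$ if and only if $\min(k,l)\le m+1$.
\end{thm}

\begin{thm}\label{th:equal}
If $\eta=(m,\dots,m,l)$ or $\eta=(l,m,\dots,m)$ with $l\le m$, then
$\G(\eta)=\G_\ge(\eta)$.
\end{thm}

By the next lemma, the dominant products form a $\Z[q]$-basis of $\G(\eta)$
whenever they span it.

\begin{lem}\label{le:indep}
The dominant products are linearly independent over $\Q(q)$. If an element of
$\G(\eta)$ is a finite $\Q(q)$-linear combination of them, then the
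coefficients lie in $\Z[q]$.
\end{lem}
\begin{proof}
Let $\la$ and $\gamma$ be dominant. A term contributes to
$K_{\la\gamma\eta}$ only if some permutation of $\la+\rho$ is obtained from
$\gamma+\rho$ by adding positive roots. Hence $K_{\gamma\gamma\eta}=1$, and
$K_{\la\gamma\eta}=0$ unless $\la\ge\gamma$ in dominance order. Given a finite
sum $\sum c_\gamma H_{\eta,\gamma}$ of dominant products, choose $\gamma$
minimal with $c_\gamma\ne0$ (respectively $c_\gamma\notin\Z[q]$). Then the
coefficient of $H_\gamma$ in the sum is nonzero (respectively not in $\Z[q]$).
Both claims now follow from Proposition \ref{pp:SZ}.
\end{proof}

We shall also use the contragredient duality of \cite{SW}.

\begin{lem}\label{le:dual}
The equality $\G(\eta)=\G_\ge(\eta)$ holds for $\eta$ if and only if it holds
for the reverse of $\eta$.
\end{lem}
\begin{proof}
The substitution $z_i\mapsto z_{n+1-i}^{-1}$ commutes with $J$ and takes
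$\Delta$ to the corresponding product for the reverse of $\eta$. It takes
$z^{\gamma+\rho}$ to $z^{\gamma^*+\rho}(z_1\dotsm z_n)^{1-n}$, where
$\gamma^*=(-\gamma_n,\dots,-\gamma_1)$. Since $\gamma^*$ is dominant exactly
when $\gamma$ is, the claim follows from \eqref{eq:kernel}.
\end{proof}

\section{Specialization to Toeplitz minors}

For a two-sided sequence of integers $h=(h_j)_{j\in\Z}$ and $\nu\in\Z^r$, put
\[
 s_\nu(h)=\det(h_{\nu_i-i+j})_{1\le i,j\le r}.
\]
We do not require $h_0=1$, nor $h_j=0$ for $j<0$.

\begin{lem}\label{le:special}
For every $h$ there is an additive map $\Phi_h:\G(\eta)\to\Z$ such that
$\Phi_h(qF)=\Phi_h(F)$ for all $F$, and
\[
 \Phi_h(H_{\eta,\gamma})=\prod_{j=1}^t s_{\gamma^{(j)}}(h),\qquad
 \Phi_h(H_{(0^n)})=s_{(0^n)}(h).
\]
\end{lem}
\begin{proof}
Let $\Delta'$ be the product of $1-qz_i/z_j$ over all $i<j$ in the same block.
Let $\phi$ be the additive map with
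$\phi(q^dz^\alpha)=h_{\alpha_1}\dotsm h_{\alpha_n}$, and set
$\Phi_h(\br{f})=\phi(z^{-\rho}f\Delta')$.

To see that this is well defined, suppose that $J(f/\Delta)=0$. Multiplying by
the symmetric Laurent polynomial $\prod_{i\ne j}(1-qz_i/z_j)$ gives
\[
 J\Bigl(f\Delta'\prod_{i<j}(1-qz_j/z_i)\Bigr)=0.
\]
Here we may put $q=1$. The last product becomes $z^{-\rho}J(z^\rho)$, and
$J(z^\rho)$ is antisymmetric and nonzero. Therefore
$\sum_{\sigma\in S_n}\sigma(z^{-\rho}f\Delta')$ vanishes at $q=1$. Since
$\phi$ is $S_n$-invariant, $\phi(z^{-\rho}f\Delta')=0$.

The two values are obtained by taking $f=z^{\gamma+\rho}$ and $f=z^\rho\Delta$
and using the Vandermonde identity
$\prod_{i<j}(1-z_i/z_j)=\det(z_i^{\,j-i})$.
\end{proof}

We use a sequence that obeys one linear recurrence toward $+\infty$ and a
different one toward $-\infty$. This choice was suggested by Gessel's Schur
function expansion of Toeplitz determinants \cite{Ge}. Fix $m\ge1$, and put
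$h_0=\dots=h_{m-1}=0$, $h_m=1$, and
\begin{equation}\label{eq:seq}
 h_j=h_{j-m-1}\quad(j>m),\qquad h_j=h_{j+m}+h_{j+m+1}\quad(j<0).
\end{equation}

\begin{ex}
For $m=1$ the terms $h_0,h_1,h_2,\dots$ are $0,1,0,1,\dots$, and the terms
$h_{-1},h_{-2},\dots$ are the Fibonacci numbers $1,1,2,3,\dots$. Consider a
product $s_\mu(h)\,h_c\,s_\nu(h)$ with $\mu,\nu\in\Z^3$ and $(\mu,c,\nu)$
dominant. Its first factor vanishes if $c>0$, its second if $c=0$, and its
third if $c<0$.
\end{ex}

\begin{lem}\label{le:minors}
The sequence \eqref{eq:seq} has the following properties.
\begin{enumerate}
\item If $r\ge m+2$, $\nu\in\DIW{r}$ and $s_\nu(h)\ne0$, then
$\nu_r\le0\le\nu_1$.
\item $s_{(0^m)}(h)=0$.
\item $s_{(0^r)}(h)=\pm1$ for all $r>m$.
\end{enumerate}
\end{lem}
\begin{proof}
The second recurrence gives $h_{-1}=h_{-m-1}=1$ and $h_j=0$ for
$-m\le j\le-2$. Consequently $g_j=h_j-h_{j-m-1}$ vanishes for all $j>0$, and
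$g_0=-1$.

If $\nu_r>0$, then columns $r$ and $r-m-1$ of the matrix defining $s_\nu(h)$
are equal. If $\nu_1<0$, then column $1$ is the sum of columns $m+1$ and
$m+2$. This proves (1). In (2) the first row of the matrix is zero.

For (3), subtract column $j-m-1$ from column $j$ for $j=r,r-1,\dots,m+2$ in
turn. Column $j$ then has entries $g_{j-i}$, so it is zero above the diagonal
and $-1$ on the diagonal. Hence $s_{(0^r)}(h)=\pm s_{(0^{m+1})}(h)$. The
matrix of the latter has entry $1$ where $j-i\in\{-1,m\}$ and $0$ elsewhere,
so it is a permutation matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:false}]
We have seen that $H_{(0^n)}=\br{z^\rho\Delta}\in\G(\eta)$. Take the sequence
\eqref{eq:seq} with $m=\eta_j$. Suppose that $\gamma$ is dominant and
$\Phi_h(H_{\eta,\gamma})\ne0$. By Lemma \ref{le:minors}(1), the last entry of
$\gamma^{(i)}$ is at most $0$ and the first entry of $\gamma^{(k)}$ is at
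least $0$. Dominance forces $\gamma^{(j)}=(0^m)$, contradicting Lemma
\ref{le:minors}(2). Thus $\Phi_h$ vanishes on $\G_\ge(\eta)$. But
$\Phi_h(H_{(0^n)})=\pm1$, so $H_{(0^n)}\notin\G_\ge(\eta)$. By Lemma
\ref{le:indep} it is not in the $\Q(q)$-span of the dominant products either.
\end{proof}

\section{Commutation relations for several factors}

For $1\le j<t$, let $u_j$ be the last variable of block $j$, let $v_j$ be the
first variable of block $j+1$, and let $\sigma_j$ be the transposition of
$u_j$ and $v_j$. Let $I=[a,b]$ be an interval in $[1,t-1]$ such that
$\eta_j\ge2$ for $a<j\le b$. Then the pairs $\{u_j,v_j\}$ with $j\in I$ are
disjoint. Call all other variables \emph{free}, and let $F_j$ be the set of
free variables in block $j$. Define
\begin{align*}
 A_I&=\prod_{j=a}^b\Bigl((1-qu_j/v_j)\prod_{z\in F_j}(1-qz/v_j)
      \prod_{z\in F_{j+1}}(1-qu_j/z)\Bigr),\\
 B_I&=\prod_{j=a+1}^b(1-\epsilon_j\,qu_{j-1}/v_j),\qquad
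 N_I=\prod_{j=a+1}^b(1-qv_{j-1}/u_j).
\end{align*}
Here $\epsilon_j=1$, except that $\epsilon_{a+1}=-1$ when $|I|$ is even.

\begin{lem}\label{le:sym}
$A_I/\Delta=N_IS_I$, where $S_I$ is fixed by $\sigma_j$ for all $j\in I$.
\end{lem}
\begin{proof}
The quotient $S_I^{-1}=N_I\Delta/A_I$ is a product of distinct factors
$1-qz_i/z_j$ with $i<j$. Divide the variables into cells: the pairs
$\{u_j,v_j\}$ with $j\in I$, and the single free variables. No factor has both
of its variables in one cell. So it suffices to show that for any two cells,
either all or none of the possible factors joining them occur.

If no block meets both cells, all occur. For two free variables in the same
block, none occurs. For a free variable and a pair meeting its block, $\Delta$
has one such factor and $A_I$ cancels it. For two consecutive pairs, $\Delta$
has three of the four factors and $N_I$ has the fourth.
\end{proof}

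Part (1) below is the two-factor relation of \cite[\S7]{SZ}.

\begin{prop}\label{pp:rel}
Let $f$ be a Laurent polynomial.
\begin{enumerate}
\item If $\sigma_j$ fixes $f$, then $\br{fA_{[j,j]}}=0$.
\item If $\eta_{j+1}\ge2$, $\sigma_j$ fixes $v_jf$, and $\sigma_{j+1}$ fixes
$f$, then $\br{fA_{[j,j+1]}}=0$.
\item If $\sigma_j$ fixes $f$ for all $j\in I$, then $\br{fA_IB_I}=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J_I$ be the antisymmetrizer of the group generated by the $\sigma_j$ with
$j\in I$. By Lemma \ref{le:sym} and \eqref{eq:kernel}, $\br{gA_I}=0$ whenever
$J_I(gN_I)=0$. This gives (1), where $N_I=1$. In (2) we have
$fN_I=f-qv_jf/u_{j+1}$. The first term is fixed by $\sigma_{j+1}$ and the
second by $\sigma_j$, so $J_I$ kills both.

For (3) it suffices to show that $J_I(B_IN_I)=0$. The permutation
$w=\sigma_a\dotsm\sigma_b$ exchanges $u_{j-1}/v_j$ and $v_{j-1}/u_j$. If $|I|$
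is odd, then $w$ is odd and fixes $B_IN_I$, and we are done. If $|I|$ is even,
put $\xi=u_a/v_{a+1}$ and $\xi'=v_a/u_{a+1}$. Then
\[
 B_IN_I=(1+q\xi)(1-q\xi')Q=(1-q^2\xi\xi')Q+q(\xi-\xi')Q,
\]
where $Q$ is fixed by $w$ and involves neither $u_a$ nor $v_a$. The first
summand is fixed by $\sigma_a$. The second is negated by the even permutation
$w$. Again $J_I$ kills both.
\end{proof}

\section{Products of three operators}

In this section $\eta=(k,m,l)$. Repeated use of the two-factor relation need
not terminate, as the following example shows.

\begin{ex}
Let $\eta=(1,2,1)$. Rewriting $H_{(2)}H_{(2,0)}H_{(1)}$ by Proposition
\ref{pp:rel}(1) produces the term $H_{(2)}H_{(3,0)}H_{(0)}$. Rewriting that
term produces $H_{(3)}H_{(3,-1)}H_{(0)}$, and this continues forever.
Proposition \ref{pp:rel}(2) gives instead
\begin{align*}
 H_{(2)}H_{(2,0)}H_{(1)}={}&qH_{(3)}H_{(1,0)}H_{(1)}+qH_{(2)}H_{(2,1)}H_{(0)}\\
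 &-q^2H_{(3)}H_{(1,1)}H_{(0)}.
\end{align*}
One application of Proposition \ref{pp:rel}(1) to the first term on the right
now leaves only dominant products.
\end{ex}

For a reduced exponent vector $\alpha$ write
\[
 x=\alpha_k,\qquad \tau=\alpha_{k+1},\qquad \beta=\alpha_{k+m},\qquad
 y=\alpha_{k+m+1}.
\]
These are the exponents of $u_1,v_1,u_2,v_2$. Thus $x$ is the minimum of the
first block, $\tau$ and $\beta$ are the maximum and minimum of the second, and
$y$ is the maximum of the third. The weight $\alpha-\rho$ is dominant exactly
when $x>\tau$ and $\beta>y$. We call $x-y$ the \emph{width} of $\alpha$.

\begin{lem}\label{le:wide}
If $\alpha$ is reduced and has width greater than $n$, then
$\br{z^\alpha}\in\G_\ge(k,m,l)$.
\end{lem}
\begin{proof}
For $j=1,2$ put $f_j=z^\alpha$ if $\sigma_j$ fixes $z^\alpha$, and
$f_j=z^\alpha+\sigma_jz^\alpha$ otherwise. Each relation below expresses
$\br{z^\alpha}$ through the other monomials in its expansion. Primes denote
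the data of one of those other monomials after reduction.

\emph{Case 1: $x\le\tau$.} Use $\br{f_1A_{[1,1]}}=0$. Compared with
$z^\alpha$, no exponent in the first block goes down, none in the second goes
up, and the third block is unchanged. Moreover the exponent of $u_1$ goes up
or that of $v_1$ goes down. Hence $x'\ge x$ and $\tau'\le\tau$, with at least
one inequality strict, and the width does not decrease. By induction on
$\tau-x$, it remains to prove the lemma for vectors with $x>\tau$.

For those vectors we use induction on $2(y-\beta)+\delta$, where $\delta=1$ if
$x=\tau+1$ and $\delta=0$ otherwise. If $\beta>y$ there is nothing to prove,
so let $\beta\le y$.

\emph{Case 2: $x>\tau+1$.} Use $\br{f_2A_{[2,2]}}=0$. As in Case 1, we have
$x'=x$, $\beta'\ge\beta$ and $y'\le y$, with at least one inequality strict.
The new exponent of $u_2$ is at most $y+l$, and the other exponents in the
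second block go up by at most one. So $\tau'\le\max(\tau+1,y+l)<x'$, and the
induction applies.

\emph{Case 3: $x=\tau+1$.} Here $\tau\ge y+n\ge\beta+n$, so $m\ge2$.
Proposition \ref{pp:rel}(2) gives $\br{f_2A_{[1,2]}}=0$. In every monomial of
this relation, the exponent of $v_1$ lies in $[\tau-k,\tau]$ and so exceeds
$\beta$. The exponent of $u_2$ lies in $[\beta,y+l]$ and so is less than
$\tau$. The free exponents in the second block change by at most one, so they
stay in $[\beta,\tau]$. No exponent goes down in the first block or up in the
third. Therefore
\begin{equation}\label{eq:four}
 x'\ge x,\qquad \tau'\le\tau,\qquad \beta'\ge\beta,\qquad y'\le y.
\end{equation}

Suppose that $x'=x$ and $y'=y$. Then the exponents of $u_1$ and $v_2$ are
unchanged. So the monomial comes from $z^\alpha$, and uses no factor of
$A_{[1,2]}$ containing $u_1$ or $v_2$. The free exponents in the second block
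are then unchanged, while the exponent of $v_1$ has gone down or that of $u_2$
has gone up. Hence $\tau'<\tau$ or $\beta'>\beta$.

Thus some inequality in \eqref{eq:four} is always strict. Either $y-\beta$
decreases, or it is unchanged and $\delta$ drops to $0$. The width does not
decrease and $x'>\tau'$, so the induction applies.
\end{proof}

The hypothesis of Theorem \ref{th:three} enters only in the next lemma.

\begin{lem}\label{le:narrow}
Let $l\le m+1$ and let $\alpha$ be reduced. Then $\br{z^\alpha}$ is a
$\Z[q]$-linear combination of dominant products and of operators
$\br{z^{\alpha'}}$ with $\alpha'$ reduced and of greater width than $\alpha$.
\end{lem}
\begin{proof}
Call $z_k,\dots,z_{k+m+1}$ the \emph{inner} variables. Let $C$ be the ring
generated by $q$, the $z_i$ with $i<k$, and the $z_j^{-1}$ with $j>k+m+1$.
In $V=C[\zeta,\zeta^{-1}]$ put
\[
 P(\zeta)=\prod_{i<k}(1-qz_i/\zeta),\qquad
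 Q(\zeta)=\prod_{j>k+m+1}(1-q\zeta/z_j).
\]
Let $D$ be the product of those factors of $\Delta$ in which both variables
are inner. Then
\begin{equation}\label{eq:inner}
 D/\Delta=P(z_k)\,Q(z_{k+m+1})\,S,
\end{equation}
where $S$ is symmetric in the inner variables. For $i,j\in\Z$ and
$\omega\in\bigwedge^m_CV$ write
\[
 [i,\omega,j]=P\zeta^i\wedge\omega\wedge Q\zeta^j\in\textstyle\bigwedge^{m+2}_CV.
\]
Let $W$ be the span of all $[i,\omega,j]$ with $i\ge x$, $j\le y$ and
$(i,j)\ne(x,y)$. A subscript on $V$ will denote the span of the powers of
$\zeta$ in the indicated range. We claim that for every $\omega$,
\begin{equation}\label{eq:claim}
 [x,\omega,y]\in[x,\omega',y]+W\quad\text{for some }
 \omega'\in\textstyle\bigwedge^mV_{(y,x)}.
\end{equation}

Put $y_0=\min(y,x-m-1)$. Since $P$ is $1$ plus negative powers of $\zeta$, we
have $V=PV_{\ge x}+V_{<x}$. Since $Q$ has constant term $1$ and degree
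$l-1\le m$, we have $V_{<x}=V_{(y_0,x)}+QV_{\le y_0}$. Thus
\begin{equation}\label{eq:split}
 V=PV_{\ge x}+V_{(y_0,x)}+QV_{\le y_0}.
\end{equation}
Expand $\omega$ according to \eqref{eq:split}. A wedge containing $P\zeta^i$
contributes zero to $[x,\omega,y]$ if $i=x$. If $i>x$ it contributes an
element of $W$, as we see by exchanging $P\zeta^i$ with $P\zeta^x$. The same
argument applies to a wedge containing $Q\zeta^j$ with $j\le y_0$. So we may
assume $\omega\in\bigwedge^mV_{(y_0,x)}$, which proves \eqref{eq:claim} when
$y_0=y$.

Otherwise $y_0=x-m-1<y$, and we may assume
$\omega=\zeta^{x-1}\wedge\dots\wedge\zeta^{x-m}$. We show that
$[x,\omega,y]\in W$. Expand its last factor $Q\zeta^y$ according to
\eqref{eq:split}. The part in $V_{(y_0,x)}$ is killed by $\omega$, and the part
in $QV_{\le y_0}$ gives an element of $W$. What remains is a combination of the
wedges $P\zeta^i\wedge\omega\wedge P\zeta^x$ with $i>x$. Since
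$P\zeta^x-\zeta^x\in V_{(y_0,x)}+QV_{\le y_0}$, such a wedge is congruent
modulo $W$ to
\[
 P\zeta^i\wedge\omega\wedge\zeta^x
 =\pm[\,i,\ \zeta^x\wedge\dots\wedge\zeta^{x-m+1},\ x-m\,].
\]
This equality holds because $Q\zeta^{x-m}-\zeta^{x-m}\in V_{(x-m,x]}$. The
right side is in $W$, since $i>x$ and $x-m\le y$. This proves
\eqref{eq:claim}.

Apply \eqref{eq:claim} to
$\omega=\zeta^{\alpha_{k+1}}\wedge\dots\wedge\zeta^{\alpha_{k+m}}$, and read
the wedges as antisymmetrizations in the inner variables. By \eqref{eq:inner}
and \eqref{eq:kernel} we obtain a relation $\br{(z^\alpha-g)D}=0$, where $g$
is the Laurent polynomial corresponding to the right side of
\eqref{eq:claim}, multiplied by the part of $z^\alpha$ in the outer variables.
That is,
\[
 \br{z^\alpha}=\br{g}+\br{(g-z^\alpha)(D-1)}.
\]
Multiplication by elements of $C$, or by $D$, never lowers an exponent in the
first block or raises one in the third. So after reduction, the monomials of
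$g$ coming from $[x,\omega',y]$ give dominant products, and those coming from
$W$ have greater width than $\alpha$. Each monomial of $D-1$ raises the
exponent of $z_k$ or lowers that of $z_{k+m+1}$, so the remaining terms also
have greater width.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
The condition is necessary by Theorem \ref{th:false}. For sufficiency, Lemma
\ref{le:dual} allows us to assume $l\le m+1$. Finitely many applications of
Lemma \ref{le:narrow} express any $\br{z^\alpha}$ through dominant products
and terms of width greater than $n$. These lie in $\G_\ge(k,m,l)$ by Lemma
\ref{le:wide}.
\end{proof}

\section{Products of operators of equal length}

For an arbitrary number of factors we avoid straightening general weights.
Instead we multiply by elementary symmetric polynomials and straighten only
the weights that then appear. The same kind of weight is straightened in the
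proof of the dual Pieri rule in \cite{BMPS}.

Let $\CC$ be the set of $\gamma\in\Z^n$ that are dominant in each block and
satisfy $\gamma_j\le\gamma_i+1$ for all $i<j$.

\begin{lem}\label{le:Pieri}
For any $\eta$, if $H_{\eta,\gamma}\in\G_\ge(\eta)$ for all $\gamma\in\CC$,
then $\G(\eta)=\G_\ge(\eta)$.
\end{lem}
\begin{proof}
Let $M$ be the set of $f$ with $\br{f}\in\G_\ge(\eta)$. It is spanned over
$\Z[q]$ by the kernel of $f\mapsto\br{f}$ and the monomials $z^{\la+\rho}$
with $\la$ dominant. Let $R=\Z[q][e_1,\dots,e_n,e_n^{-1}]$ be the ring of
symmetric Laurent polynomials. By \eqref{eq:kernel} the kernel is an
$R$-module. Each monomial of $e_dz^{\la+\rho}$ has the form $z^{\gamma+\rho}$
with $\gamma-\la\in\{0,1\}^n$. Either $\gamma\in\CC$, or $\gamma+\rho$ has a
repeated entry in some block. Hence $e_dM\subseteq M$. Clearly
$e_n^{-1}M\subseteq M$, so $M$ is an $R$-module.

The ring of all Laurent polynomials is generated as an $R$-module by the
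$z^\delta$ with $0\le\delta_i\le n-i$. As $z^{n\rho}$ is a unit, it is also
generated by the $z^{\delta+n\rho}$. These have strictly decreasing exponents,
so they lie in $M$.
\end{proof}

From now on $\eta=(m,\dots,m,l)$ with $l\le m$. We need relations that do not
lead out of $\CC$.

\begin{ex}
Let $\eta=(2,2,1)$ and $\gamma=(3,1,2,1,2)\in\CC$. The two relations of
Proposition \ref{pp:rel}(1) produce the weights $(3,2,2,0,2)$ and
$(3,1,3,1,1)$ respectively, neither of which is in $\CC$. Proposition
\ref{pp:rel}(3) with $I=[1,2]$ gives
\begin{align*}
 H_{(31)}H_{(21)}H_{(2)}={}&qH_{(41)}H_{(11)}H_{(2)}+qH_{(32)}H_{(11)}H_{(2)}\\
 &+qH_{(31)}H_{(22)}H_{(1)}-qH_{(32)}H_{(21)}H_{(1)}\\
 &+(q^2-q^3)H_{(42)}H_{(11)}H_{(1)}+q^2H_{(33)}H_{(11)}H_{(1)}\\
 &+q^2H_{(32)}H_{(22)}H_{(0)}-q^4H_{(43)}H_{(11)}H_{(0)},
\end{align*}
in which every weight is in $\CC$.
\end{ex}

For $\gamma\in\CC$, let $\hi_j$ and $\lo_j$ be the first and last entries of
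$\gamma^{(j)}$. Call $j$ an \emph{ascent} if $\hi_{j+1}=\lo_j+1$. Thus
$\gamma$ is dominant exactly when it has no ascents. A \emph{run} is a maximal
interval $[a,b]$ of ascents. For $a<j\le b$ we have
\begin{equation}\label{eq:nonflat}
 \hi_j=\lo_{j-1}+1\ge\hi_{j+1}=\lo_j+1.
\end{equation}
In particular $\eta_j\ge2$ for these $j$, so Proposition \ref{pp:rel}(3)
applies to every run, with $f=z^{\gamma+\rho}$.

\begin{lem}\label{le:run}
Every nondominant $\gamma\in\CC$ has a run $[a,b]$ such that
\begin{enumerate}
\item[(L)] $\hi_a\le\lo_i$ for all $i<a$;
\item[(R)] $\hi_j\le\lo_{b+1}$ for all $j>b+1$.
\end{enumerate}
\end{lem}
\begin{proof}
The first run satisfies (L). Let $[a,b]$ be the last run that does, and
suppose it fails (R). Then $\hi_j=\lo_{b+1}+1$ for some $j>b+1$, so there is a
next run $[a',b']$, with $a'\ge b+2$. None of $b+1,\dots,a'-1$ is an ascent, so
all entries in blocks $b+2,\dots,a'$ are at most $\lo_{b+1}$. Hence $j>a'$, and
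for every $i<a'$ we have $\lo_i\ge\hi_j-1=\lo_{b+1}\ge\hi_{a'}$. So $[a',b']$
satisfies (L), a contradiction.
\end{proof}

\begin{lem}\label{le:step}
Let $I=[a,b]$ be a run of $\gamma\in\CC$. Let $z^{\gamma'+\rho}$ be obtained
by reducing a monomial in the expansion of $z^{\gamma+\rho}A_IB_I$. Then
$\gamma'$ agrees with $\gamma$ outside blocks $a,\dots,b+1$, and:
\begin{enumerate}
\item $\hi'_j\le\hi_j$ for $j\ne a$, and $\lo'_j\ge\lo_j$ for $j\ne b+1$.
\item $\hi'_a\le\hi_a+1$. If equality holds, then $\hi'_j<\hi_j$ for some $j$
with $a<j\le b+1$.
\item Suppose $b+1<t$. Then $\lo'_{b+1}\ge\lo_{b+1}-1$. If equality holds,
then $\lo'_j>\lo_j$ for some $j$ with $a\le j\le b$.
\end{enumerate}
\end{lem}
\begin{proof}
Only the variables in blocks $a,\dots,b+1$ occur in $A_IB_I$. For $j\in I$,
the variable $u_j$ occurs in $\eta_{j+1}\le m$ factors, always in the
numerator. The variable $v_j$ occurs in $m$ factors, always in the
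denominator. The exponent of a free variable changes by at most one. No
exponent goes down in block $a$, and none goes up in block $b+1$. We also note
the following, for $j\in I$.
\begin{itemize}
\item[($*$)] If a free exponent in block $j$ goes up, or if the exponent of
$u_j$ goes up by $m$, then the exponent of $v_j$ goes down.
\end{itemize}
Indeed, in the second case every factor containing $u_j$ is used, including
$1-qu_j/v_j$.

Let $U_j$ and $L_j$ be the largest and smallest entries of $\gamma+\rho$ in
block $j$. For $a<j\le b$, \eqref{eq:nonflat} gives $U_j-L_j\ge m$. So all
exponents in such a block stay in $[L_j,U_j]$, and (1) follows.

Since $U_a-L_a\ge m-1$, no new exponent in block $a$ exceeds $U_a+1$. If this
value is reached, then the exponent of $v_a$ goes down, by ($*$). In that case
let $i\in I$ be the largest index such that the exponent of $v_i$ goes down.
We claim that no new exponent in block $i+1$ equals $U_{i+1}$. If $i=b$, this
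holds because nothing goes up in that block. If $i<b$, reaching $U_{i+1}$ would
require a free exponent to go up, or the exponent of $u_{i+1}$ to go up by
$m$. By ($*$) this contradicts the choice of $i$. Hence
$\hi'_{i+1}<\hi_{i+1}$, which proves (2).

If $b+1<t$, then blocks $a,\dots,b+1$ all have length $m$. So (3) follows by
the same argument, with the order of the blocks and the signs of the exponents
reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equal}]
By Lemmas \ref{le:dual} and \ref{le:Pieri}, it suffices to take
$\eta=(m,\dots,m,l)$ and to show that $H_{\eta,\gamma}\in\G_\ge(\eta)$ for
$\gamma\in\CC$. Suppose that $\gamma$ is not dominant, and choose a run
$I=[a,b]$ as in Lemma \ref{le:run}. The relation
$\br{z^{\gamma+\rho}A_IB_I}=0$ expresses $H_{\eta,\gamma}$ as a
$\Z[q]$-linear combination of products $H_{\eta,\gamma'}$, with $\gamma'$ as
in Lemma \ref{le:step}. Each of these uses at least one factor of $A_IB_I$,
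and each factor moves a unit from a later block to an earlier one. So the
quantity
\begin{equation}\label{eq:height}
 \sum_{j=1}^t(t-j)\,|\gamma^{(j)}|
\end{equation}
strictly increases from $\gamma$ to $\gamma'$.

Next we check that $\gamma'\in\CC$, that is, $\hi'_j\le\lo'_i+1$ for $i<j$. By
Lemma \ref{le:step}(1), only the cases $j=a$ and $i=b+1$ need attention. The
first follows from (L) and Lemma \ref{le:step}(2). The second follows from (R)
and Lemma \ref{le:step}(3).

It remains to show that the rewriting terminates. Put
\[
 Y_j(\gamma)=\sum_{i\le j}\hi_i-\sum_{i<j}\lo_i,\qquad
 Y(\gamma)=\max_{1\le j\le t}Y_j(\gamma).
\]
Lemma \ref{le:step} gives $Y_j(\gamma')\le Y_j(\gamma)$ for $j\notin I$. For
$j\in I$ it gives $Y_j(\gamma')\le Y_j(\gamma)+1$, and the right side equals
$Y_{j+1}(\gamma)$ because $j$ is an ascent. Hence $Y(\gamma')\le Y(\gamma)$.

Every entry of a weight $\mu\in\CC$ is at most $\mu_1+1=Y_1(\mu)+1$. So every
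weight reached from $\gamma$ by repeated rewriting has sum $|\gamma|$ and
entries at most $Y(\gamma)+1$. There are finitely many such weights, and
\eqref{eq:height} increases at each step. The process therefore ends, with
only dominant products remaining.
\end{proof}

\end{document}
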